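\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\sZ}{s^{\mathbb Z}}
\newcommand{\sH}{\mathscr H}
\newcommand{\cM}{\mathcal M}
\newcommand{\op}{\mathsf o}
\newcommand{\cl}{\mathsf c}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pf}{Pf}

\title{Laurent polynomial solutions of the qKZ equations with two open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine, for $N\ge3$ and $q^4\neq1$, all values of the shift $s$ and of the weight $\tau_c$ for which the qKZ equations on two-boundary link patterns have a Laurent polynomial solution. For arbitrary boundary weights we do the same away from finitely many resonant values of the parameter of the representation. One of the two families of solutions is governed by the fusion rules of $\widehat{sl}_2$. It contains the solution at $s=q^{-3/2}$ conjectured by Cantini, whose extremal component we express as a Pfaffian. At the combinatorial point we obtain the degree and the sum rule of the ground state of the open $O(1)$ loop model with no assumption.
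\end{abstract}

\section{Introduction}

The ground state of the dense $O(1)$ loop model has been a source of combinatorial problems since the work of Razumov and Stroganov \cite{RS}. Following Di Francesco and Zinn-Justin \cite{DFZJ}, one studies it by introducing spectral parameters, and it then becomes a special case of a polynomial solution of the qKZ equations. On a strip with at most one open side this solution has a fully factorized component \cite{DF,ZJ}.

With two open sides there is no such component, and even the existence of the solution is a problem. Cantini \cite{C} proposed a solution at shift $s=q^{-3/2}$, checked it up to size $N=6$, and conjectured that it exists for every $N$. He and de Gier, Ponsaing and Shigechi \cite{GPS} found that at the combinatorial point its components add up to a product of four symplectic characters. Both derivations rest on an assumption about the degree.

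Later work produced other solutions from nonsymmetric Koornwinder polynomials, by the method of Kasatani and Takeyama \cite{KT}. Stokman and Vlaar \cite{SV} treat generic $q$ and $s$, but their $\check R$-matrix differs from that of the loop model by a scalar function, which changes the polynomial problem. In the normalization of the loop model, Shigechi \cite{Sh} constructed solutions for $q^4s^r=1$, using Kasatani's results on specialized parameters \cite{K}. These results impose one resonance at a time. Cantini's solution lies where several resonances meet, and is not covered by them.

In this paper we decide when a solution exists. For the equations of \cite{C} the answer is Theorem~\ref{main}. There are exactly two families. One lies on $q^4s^r=1$ and is essentially Shigechi's. The other lies on $q^3s^n=1$, with $n-1$ values of $\tau_c$ for each $n$, and its first member is Cantini's solution. Theorem~\ref{general} gives the classification for arbitrary boundary weights, under a non-resonance condition. Theorem~\ref{pfaffian} is a closed formula for the component which generates Cantini's solution, and Theorem~\ref{sumrule} proves the degree and the sum rule of the ground state.

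The algebra and its representations are recalled in Section~\ref{algebra}. Section~\ref{equations} contains the equations, the statement of the classification and a recursion relation at infinity. We derive the necessary conditions in Section~\ref{necessary} and construct the solutions in Section~\ref{construction}. The case $s=q^{-3/2}$ is studied in Section~\ref{pfsection} and the combinatorial point in Section~\ref{combinatorial}. The appendix deals with shifts that are roots of unity.

\section{The two-boundary Temperley--Lieb algebra}\label{algebra}

Throughout, $q\in\bC^*$, $q^4\ne1$, $t=q^2$ and $\tau=-q-q^{-1}$. Fix $k_L,k_R\in\bC^*$ and a square root $\alpha$ of $k_Lk_R$. The algebra has generators $F_L,e_1,\dots,e_{N-1},F_R$. Those which are not neighbours in this list commute, and
\begin{equation}\label{TL}
\begin{aligned}
e_i^2&=\tau e_i, & e_ie_{i\pm1}e_i&=e_i,\\
F_L^2&=(k_L-1)F_L, & e_1F_Le_1&=(q-k_L/q)e_1,\\
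F_R^2&=(k_R-1)F_R,\qquad & e_{N-1}F_Re_{N-1}&=(q-k_R/q)e_{N-1}.
\end{aligned}
\end{equation}
The boundary generator of \cite{C} is $f_R=F_R/(q-k_R/q)$, with loop weight $\tau_R=q(k_R-1)/(q^2-k_R)$, and similarly on the left. Thus $\tau_L=\tau_R=1$ means $k_L=k_R=q$, and in that case we take $\alpha=q$. The dual of a module is a module under the transposed generators.

\subsection{Affine Hecke generators}

Put $T_0=-1-F_L$, $T_i=-1-qe_i$, $T_N=-1-F_R$, and $t_0=-k_L$, $t_i=t$, $t_N=-k_R$. The $T_i$ satisfy the relations of the affine Hecke algebra of type $C_N$, with $(T_i-t_i)(T_i+1)=0$ \cite{GN}. The elements
\[
Y_i=\alpha^{-1}t^{i-N}\,T_i\cdots T_{N-1}T_NT_{N-1}\cdots T_1T_0T_1^{-1}\cdots T_{i-1}^{-1},\qquad 1\le i\le N,
\]
commute, and their joint eigenvalues $y=(y_1,\dots,y_N)$ are called weights. The group $W=\langle s_1,\dots,s_N\rangle$ acts on weights: $s_i$ exchanges $y_i$ and $y_{i+1}$, and $s_N$ inverts $y_N$.

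We use the standard properties of intertwiners \cite[\S2.3]{K}. Let $v$ have weight $y$ and let $s_iy\ne y$. For a suitable scalar $\kappa$, the vector $(T_i+\kappa)v$ is zero or has weight $s_iy$. It generates the same submodule as $v$, unless $i<N$ and $y_{i+1}/y_i=t^{\pm1}$, or $i=N$ and $y_N^{\pm1}\in\{\alpha,\alpha/k_R\}$. If $i<N$ and $y_{i+1}=ty_i$, then $\kappa=1$.

\subsection{Representations on spins and on link patterns}

For $x\in\bC^*$ let $U_N(x)=(\bC^2)^{\otimes N}$. The generator $e_i$ acts on the factors $i,i+1$ as $\Omega\,\omega$, where
\[
\Omega=|{+-}\rangle-q^{-1}|{-+}\rangle,\qquad \omega=-q\langle{+-}|+\langle{-+}|.
\]
On the first and on the last factor respectively, in the basis $|+\rangle,|-\rangle$,
\[
F_L=\begin{pmatrix}-1&k_L/(\alpha x)\\-\alpha x&k_L\end{pmatrix},\qquad
F_R=\begin{pmatrix}k_R&-1\\k_R&-1\end{pmatrix}.
\]
We call $V_N(x)=U_N(x)^*$ the spin representation. The vector $v=|{+\cdots+}\rangle$ generates $U_N(x)$ and satisfies
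\begin{equation}\label{induced}
T_iv=-v\quad(0<i<N),\qquad Y_iv=xq^{1-N}t^{i-1}v\quad(1\le i\le N).
\end{equation}
The Hecke module induced from \eqref{induced} has dimension $2^N$, so it is $U_N(x)$; compare \cite[\S3.2]{SV}. Its weights are therefore labelled by the words $\epsilon\in\{\pm\}^N$:
\begin{equation}\label{weights}
y_i=x^{\epsilon_i}q^{1-N}\,t^{\#\{j<i\,:\,\epsilon_j=\epsilon_i\}} .
\end{equation}
Let $\Sigma_N(x)$ be the list of the $2N$ numbers $x^{\pm1}q^{1-N}t^k$, $0\le k<N$. It is closed under inversion. We call $x$ \emph{resonant} if $\Sigma_N(x)$ contains $\alpha$ or $\alpha/k_R$.

\begin{lemma}\label{irred}
If $x$ is not resonant and $\Sigma_N(x)$ has no repetition, then $U_N(x)$ is irreducible. Its weight vector labelled by $-\cdots-$ satisfies \eqref{induced} for $1/x$, so that $U_N(1/x)\cong U_N(x)$.
\end{lemma}

\begin{proof}
The weights are distinct. Exchanging two different adjacent letters, or changing the last letter, is achieved by an invertible intertwiner, and these moves connect all words. If $v$ is the vector labelled by $-\cdots-$ and $y$ is its weight, then $s_iy$ is not of the form \eqref{weights} for $i<N$. Hence $(T_i+1)v=0$.
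\end{proof}

For $\tau_L=\tau_R=1$ let $\sH_N$ be the representation of \cite{C} on extended link patterns. A pattern joins each of $N$ points, without crossings, to another point or to one of the two boundaries. We write it as a word in $\op$ and $\cl$, according to whether the line leaves the point to the right or to the left. A closed loop has weight $\tau$, a line with both ends on one boundary has weight $1$, and a line joining the two boundaries has weight $\sqrt{\tau_c}$. We parametrize
\begin{equation}\label{tauc}
\tau_c=\frac{x-2+x^{-1}}{q-2+q^{-1}} .
\end{equation}

\begin{lemma}\label{link}
The modules $\sH_N$ and $V_N(x)$ have the same composition factors. In particular they are isomorphic when $V_N(x)$ is irreducible.
\end{lemma}

\begin{proof}
Regard $\omega$ as a bilinear form, whose inverse is $\Omega$. Rescale $u_L=x|+\rangle-|-\rangle$ and $u_R=q|+\rangle-|-\rangle$ so that $\omega(u_L,u_L)=\omega(u_R,u_R)=1$. Then $\omega(u_L,u_R)^2=\tau_c$, and on $V_N(x)$ we have $f_L=u_L\,\omega(u_L,\cdot)$ and $f_R=u_R\,\omega(\cdot,u_R)$. Choose the sign of $u_L$ to match $\sqrt{\tau_c}$. Replacing each arc by $\Omega$ and each line to a boundary by $u_L$ or $u_R$ defines a nonzero homomorphism $\sH_N\to V_N(x)$. For generic parameters it is an isomorphism by Lemma~\ref{irred}. By continuity the two modules always have the same character.
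\end{proof}

\section{The qKZ equations and first properties of their solutions}\label{equations}

Fix $s\in\bC^*$. The boundary spectral parameters $\zeta_L,\zeta_R$ are indeterminates. We set $\bK=\bC(\zeta_L,\zeta_R)$, $P=\bK[z_1^{\pm1},\dots,z_N^{\pm1}]$ and
\[
a=q^2/\zeta_R,\qquad b=k_R/a,\qquad a'=s\zeta_L/q,\qquad b'=sk_L/a'.
\]
Let $W$ act on $z$ as it does on weights, and let $s_0$ replace $z_1$ by $s/z_1$. Put
\[
g_0=\frac{(z_1-a')(z_1-b')}{z_1^2-s},\qquad
g_i=\frac{tz_i-z_{i+1}}{z_i-z_{i+1}},\qquad
g_N=\frac{(1-az_N)(1-bz_N)}{1-z_N^2}.
\]
The qKZ equations with values in a finite-dimensional module $V$ are
\begin{equation}\label{qKZ}
\Psi(s_iz)=S_i(z)\Psi(z),\qquad S_i=1+g_i^{-1}(T_i-t_i),\qquad 0\le i\le N .
\end{equation}
For $0<i<N$ this is the usual $\check R$-matrix,
\begin{equation}\label{R}
S_i=\frac{(tz_{i+1}-z_i)-q(z_i-z_{i+1})e_i}{tz_i-z_{i+1}},
\end{equation}
and for $\tau_L=\tau_R=1$ the matrices $S_0$ and $S_N$ are the $K_L$ and $K_R$ of \cite{C}. By a \emph{solution} we mean a nonzero $\Psi\in P\otimes V$ satisfying \eqref{qKZ}. Let $P_d$ be the span of the monomials $z^\nu$ with all $|\nu_i|\le d$. The \emph{degree} of a polynomial, vector or subspace is the least $d$ for which it lies in $P_d$. An equation $x^{\pm1}=c$ means that $x=c$ or $x^{-1}=c$.

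\begin{theorem}\label{main}
Let $N\ge3$, $\tau_L=\tau_R=1$, and write $\tau_c$ as in \eqref{tauc}. Consider the conditions
\begin{itemize}
\item[\rm(a)] $q^3s^n=1$ and $x^{\pm1}=qs^j$ for some integers $0<j<n$;
\item[\rm(b)] $q^4s^r=1$ and $x^{\pm1}=q^{2-N}s^j$ for some integers $r>0$, $j\ge0$.
\end{itemize}
If $s$ is not a root of unity, a solution with values in $\sH_N$ exists if and only if $q^2\notin\sZ$ and one of {\rm(a)}, {\rm(b)} holds. In case {\rm(a)} it is then unique up to a scalar and has degree $n(N-1)+j$. If $s$ is a root of unity, a solution exists if and only if one of {\rm(a)}, {\rm(b)} holds.
\end{theorem}

The case $n=2$, $j=1$ is the conjecture of \cite{C}. The condition $q^3s^n=1$ is anticipated in the appendix of \cite{C}, but it is not sufficient: for generic $q$ there is no solution at $s=q^{-1}$.

Given integers $A,B,r$, define a sequence $(\lambda_k)_{k\in\mathbb Z}$ by
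\begin{equation}\label{lambda}
\lambda_0=A,\qquad\lambda_1=B,\qquad\lambda_{k+2}=\lambda_k+r .
\end{equation}

\begin{theorem}\label{general}
Let $N\ge3$, let $k_L,k_R$ be arbitrary, and suppose that $s$ is not a root of unity and $x$ is not resonant. A solution with values in $V_N(x)$ exists if and only if $t\notin\sZ$ and
\begin{equation}\label{xd}
x^{\pm1}=\alpha q^{3(N-1)}s^d
\end{equation}
for an integer $d$ of one of the following two kinds.
\begin{itemize}
\item[\rm(A)] There are integers $r,m,m',A,B$ such that $d=\lambda_{N-1}$ and
\[
t^3s^r=tk_Rs^m=tk_Ls^{m'}=1,\qquad A+B=m+m',\qquad 0<A<m,m'<B<r .
\]
\item[\rm(B)] There is an integer $r>0$ such that $t^2s^r=1$ and $d>(N-1)r$.
\end{itemize}
In case {\rm(A)} the solution is unique up to a scalar and has degree $d$.
\end{theorem}

In terms of $l=B-A$, the inequalities in (A) read
\[
|m-m'|<l<\min(m+m',\,2r-m-m'),\qquad l\equiv m+m'\pmod2 .
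\]
These are the fusion rules of $\widehat{sl}_2$ at level $r$, with strict inequalities.

\subsection{The polynomial representation}

The operators $\hat T_i=t_i+g_i(s_i-1)$ define Noumi's representation of the affine Hecke algebra on $P$, and they preserve each $P_d$. Equations \eqref{qKZ} say that $\hat T_i\Psi=T_i\Psi$. A solution is thus the same as a nonzero homomorphism $V^*\to P$, whose image is the span of the components of $\Psi$.

We recall the spectrum of the $\hat Y_i$ \cite{N,S}, in the conventions of \cite[\S2.2]{K}. Let $\nu^+$ be the partition in the orbit $W\nu$. Write $\mu\le\nu$ if $\mu_1+\dots+\mu_k\le\nu_1+\dots+\nu_k$ for all $k$. Write $\mu\preceq\nu$ if $\mu^+<\nu^+$, or if $\mu^+=\nu^+$ and $\mu\le\nu$. Then $\hat Y_iz^\nu$ equals $y_i(\nu)z^\nu$ plus monomials lower for $\prec$. If $\nu^+=(\mu_{N-1},\dots,\mu_0)$, the eigenvalues are
\begin{equation}\label{spectrum}
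y(\nu)=w_\nu\,(s^{\mu_{N-1}}t^{N-1}\alpha,\ \dots,\ s^{\mu_1}t\alpha,\ s^{\mu_0}\alpha),
\end{equation}
where $w_\nu$ is the shortest element of $W$ sending $\nu^+$ to $\nu$. We need two consequences.
\begin{itemize}
\item[(P1)] If $z^\nu$ is a $\preceq$-maximal monomial of $f$, then $y(\nu)$ is a weight of $\bK[\hat Y]f$. Indeed the coefficient of $z^\nu$ is a left eigenvector on this space.
\item[(P2)] Call $(y_1,\dots,y_N,y_N^{-1},\dots,y_1^{-1})$ the \emph{double} of $y$. If $\mu_{k+1}=\mu_k$, then $s^{\mu_k}t^{k+1}\alpha$ precedes $s^{\mu_k}t^k\alpha$ in the double of $y(\nu)$. This is the minimality of $w_\nu$.
\end{itemize}

\subsection{Recursion relations: infinity}

For $f\in P_d$ let $\lc_i^\pm f$ be the coefficient of $z_i^{\pm d}$, with the other variables renumbered, and put $\lc=\lc_1^+$. Related recursions for periodic boundary conditions are studied in \cite{ANS}.

\begin{lemma}\label{top}
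On $P_d$ we have $\lc\hat Y_1=s^dt^{N-1}\alpha\lc$, and for $i\ge2$
\[
\lc\hat Y_i=\hat Y_{i-1}\lc,\qquad \lc\hat T_i=\hat T_{i-1}\lc .
\]
If $\cM$ is a nonzero submodule of degree $d$ on which \eqref{TL} holds, then $\lc\cM$ is a nonzero submodule in $N-1$ variables on which \eqref{TL} holds.
\end{lemma}

\begin{proof}
Each $g_i$ tends to $t_i$ in the relevant limit, so that
\begin{equation}\label{lc}
\lc_i^+\hat T_i=t\lc_{i+1}^+,\quad \lc_N^+\hat T_N=t_N\lc_N^-,\quad
\lc_{i+1}^-\hat T_i=t\lc_i^-,\quad \lc_1^-\hat T_0=t_0s^d\lc_1^+ .
\end{equation}
This gives the formula for $\hat Y_1$, and also $\lc\hat T_1\hat T_0\hat T_1^{-1}=\hat T_0\lc$. The formula for $\hat T_i$ is clear, and the one for $\hat Y_i$ follows. By \eqref{lc} all the spaces $\lc_i^\pm\cM$ coincide, so they are nonzero. The relations \eqref{TL} pass to this space through $\lc_1^+$, except those at the left boundary, which pass through $\lc_N^+$.
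\end{proof}

Let $\Psi$ be a solution of degree $d$ with values in $V_N(x)$ or $\sH_N$. Let $\cM_N$ be the span of its components. Define successively $\lambda_k=\deg\cM_{k+1}$ and $\cM_k=\lc\cM_{k+1}$. Each $\cM_k$ gives a solution of size $k$ with values in $\cM_k^*$. The composite map $\cM_N\to\cM_0=\bK$ is a left eigenvector of the $\hat Y_i$. Hence
\begin{equation}\label{gamma}
(\gamma_{N-1},\dots,\gamma_0),\qquad \gamma_k=s^{\lambda_k}t^k\alpha,
\end{equation}
is one of the weights \eqref{weights}. Its first entry gives \eqref{xd}. This holds for every $s$.

\section{Necessary conditions}\label{necessary}

In this section and the next, $s$ is not a root of unity. Here $\Psi$ is a solution as above, with $N\ge3$.

We follow the zeros of $\Psi$ by two rules. Where $g_i$ does not vanish, $S_i$ is regular, so a zero of $\Psi$ at $z$ gives a zero at $s_iz$. Since $S_i(z)^{-1}=S_i(s_iz)$, orders of vanishing are preserved if $g_i$ vanishes at neither point. Where $g_i$ vanishes, $T_i\Psi=t_i\Psi$.

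A \emph{circuit} of a variable $w$ carries it to the right end, reflects it, carries it to the left end, reflects it, and returns it to its place with the value $sw$. The mirror $z_i\mapsto s^{1/2}/z_{N+1-i}$ exchanges the roles of the two boundaries.

\subsection{Recursion relations: bulk}\label{bulk}

\begin{proposition}\label{dichotomy}
We have $t\notin\sZ$. Moreover, either $t^3s^r=1$ with $r\ge0$, or $t^2s^r=1$ with $r>0$ and $d\ge(N-1)r$.
\end{proposition}

\begin{proof}
\emph{Case 1: $\Psi$ does not vanish on $z_2=tz_1$.} The vector $\Psi(w,z,tz,\dots)$ lies in the image of $e_2$. Applying \eqref{R} twice gives, as in \cite{C},
\begin{equation}\label{transport}
\Psi(z,tz,w,\dots)=\frac{w-t^2z}{q(tw-z)}\;e_1\Psi(w,z,tz,\dots).
\end{equation}
Note that $e_1$ is injective on the image of $e_2$. For $\theta\in\bC^*$ let $\ord(\theta)$ be the order of the left side along $w=\theta z$. In a circuit of $w$, all steps other than \eqref{transport} are regular and invertible. Therefore
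\[
\ord(\theta)-\ord(\theta/s)=\delta_{\theta,t^2}-\delta_{\theta,1/t}.
\]
The function $\ord$ is nonnegative with finite support. It follows that $t^3s^r=1$ for some $r\ge0$, and that
\begin{equation}\label{wheel}
\Psi(z,tz,w,\dots)\ \text{ has a simple zero at }\ w=t^2s^jz,\qquad 0\le j<r .
\end{equation}

Suppose that $t=s^{-k}$. Then $r=3k>0$, and \eqref{wheel} gives a simple zero at $w=tz$. Perform $k$ inverse circuits of the first variable, which take it from $z$ to $tz$. The only constant ratios met are $s^j$ with $0\le j<k$, and these differ from $t^{\pm1}$. So $\Psi=0$ and $\partial_3\Psi\ne0$ at a generic point of $z_1=z_2=z_3$. But $S_1=S_2=1$ there, so differentiating \eqref{qKZ} gives $\partial_1\Psi=\partial_2\Psi=\partial_3\Psi$. The sum of these derivatives is zero, a contradiction.

\emph{Case 2: $\Psi$ vanishes on $z_2=tz_1$.} Now let $\ord(\theta)$ be the order of $\Psi$ along $z_2=\theta z_1$. Moving $z_2$ around both boundaries to the first place, or exchanging it directly with $z_1$, gives
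\[
\ord(1/(s\theta))=\ord(\theta),\qquad \ord(1/\theta)\ge\ord(\theta)-\delta_{\theta,t}.
\]
Hence $\ord(s\theta)\ge\ord(\theta)$ unless $st\theta=1$. Starting from $\theta=t$, finiteness of the support forces $t^2s^r=1$ with $r>0$. Starting from $\theta=1/t$, it forces $\ord(1/t)=0$, and so $\ord(t)=1$. As $\ord(ts^{r-1})=\ord(t)$, we get $\ord(ts^j)=1$ for $0\le j<r$. On the other hand $\ord(1)$ is even, because $S_1=1$ on $z_1=z_2$. This excludes $t\in\sZ$.

Finally, bring any $z_i$ with $i<N$ to the first place, with or without a reflection, and bring $z_N$ to the second. This shows that $\Psi$ vanishes at $z_N=ts^jz_i$ and at $z_N=ts^{j+1}/z_i$ for $0\le j<r$. Thus $2d\ge2r(N-1)$.
\end{proof}

In the second alternative, \eqref{xd} becomes $x^{\pm1}=\alpha q^{1-N}s^j$ with $j=d-(N-1)r\ge0$, and $j=0$ is resonant. This gives (b) and (B). For the rest of the section we assume $t^3s^r=1$, so that $t^2\notin\sZ$.

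\subsection{Recursion relations: boundary}\label{boundary}

Two equal adjacent letters in the word of the weight \eqref{gamma} would give $t^2\in\sZ$. So the word alternates, and $\gamma_k=t\gamma_{k+2}$, $t\gamma_0\gamma_1=1$. In other words the $\lambda_k$ are of the form \eqref{lambda}, and
\begin{equation}\label{AB}
t^2k_Lk_R\,s^{A+B}=1 .
\end{equation}
The following sequences are obtained by alternate left and right reflections:
\[
p_{2j}=\frac1{s^ja},\qquad p_{2j+1}=s^{j+1}a,\qquad
p'_{2j}=\frac1{s^jta},\qquad p'_{2j+1}=s^{j+1}ta\qquad(j\ge0).
\]

\begin{lemma}\label{nonzero}
A solution does not vanish identically on a locus defined by conditions, on disjoint sets of variables, of the following types: $z_{i+1}=tz_i$; $z_N=1/a$, provided $k_R\notin\sZ$; $z_1=a'$, provided $k_L\notin\sZ$.
\end{lemma}

\begin{proof}
Impose the conditions one at a time. Since $t^2\notin\sZ$, circuits of $z_{i+1}$ propagate a zero at $z_{i+1}=tz_i$ to all $z_{i+1}=ts^jz_i$ with $j\ge0$. If $k_R\notin\sZ$, a zero at $z_N=p_0$ propagates to all $z_N=p_k$, and similarly on the left. Infinitely many zeros mean that the previous restriction was already zero.
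\end{proof}

If a vector $v$ satisfies $T_{N-1}v=tv$ and $T_Nv=t_Nv$, the last relation in \eqref{TL} gives
\begin{equation}\label{seed}
(1-tk_R)\,v=0 .
\end{equation}
So a solution vanishes at $(z_{N-1},z_N)=(p'_0,p_0)$ unless $tk_R=1$.

By \eqref{AB}, $k_L$ and $k_R$ are not both in $\sZ$. By mirror symmetry we may suppose $k_R\notin\sZ$. Let $\Psi_2$ be the solution attached to $\cM_2$. Then $\Psi_2(w,1/a)$ is nonzero and has degree at most $B$. If $tk_R=1$, put $m=0$. Otherwise it vanishes at $w=p'_0$, and this zero propagates to $p'_1,p'_2,\dots$. The only possible obstruction is in the step $w\to1/w$ at $w=s^jta$, and it requires $w=1/b$ or $s^jt^2=1$. The latter is excluded. Hence $tk_Rs^m=1$ for some $m>0$, and there are $2m$ zeros $p'_0,\dots,p'_{2m-1}$. In either case $m\le B$.

Now \eqref{AB} gives $tk_L\in\sZ$, so $k_L\notin\sZ$. The same argument on the left gives $tk_Ls^{m'}=1$ with $m'\le B$, and $m+m'=A+B$ by \eqref{AB}. Next take the solution $\Psi_3$ attached to $\cM_3$. The restriction $\Psi_3(a',w,1/a)$ is nonzero, has degree at most $A+r$, and has the $2m+2m'$ distinct zeros which come from the two boundaries. So $A+B\le A+r$. Altogether
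\begin{equation}\label{weak}
0\le A\le m,m'\le B\le r .
\end{equation}
Each case of equality is resonant. If $A=0$ then $\gamma_0=\alpha$. If $B=r$ then $t^2\gamma_1=1/\gamma_2=\alpha$. If $B=m$, equivalently $A=m'$, then $\gamma_1=\alpha/k_R$. If $B=m'$ then $\gamma_1=k_R/\alpha$. This proves the necessity in Theorem~\ref{general}.

\subsection{Trivial factors}\label{trivial}

For Theorem~\ref{main} we must also treat resonant $x$. Let $\Psi=\sum_\pi\psi_\pi|\pi\rangle$ take values in $\sH_N$. As $k_L=k_R=q$, we have $m=m'=n$, where $q^3s^n=1$, and $r=2n$.

The values of $\Psi$ span a submodule. By Lemma~\ref{nonzero} it contains the pattern
\begin{equation}\label{arcs}
\op\cl\,\op\cl\cdots\op\cl\quad(N\text{ even}),\qquad \cl\,\op\cl\cdots\op\cl\quad(N\text{ odd}).
\end{equation}
The $e_i$ replace $\cl\op\cl$ by $\op\cl\cl$, and $f_L$ replaces an initial $\op\cl$ by $\cl\cl$. So the submodule contains $\cl\cdots\cl$, and $\psi_{\cl\cdots\cl}\neq0$.

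This component satisfies $\hat T_i\psi_{\cl\cdots\cl}=-\psi_{\cl\cdots\cl}$ for $1\le i\le N$. Write $X(z)=z+1/z$ and $X_i=X(z_i)$. As in \cite{C},
\begin{equation}\label{Delta}
\psi_{\cl\cdots\cl}=\Delta_N\,\phi_N,\qquad
\Delta_N=\prod_{i}\frac{(1-az_i)(1-bz_i)}{-q^{1/2}z_i}\prod_{i<j}\bigl(X_j-X(tz_i)\bigr),
\end{equation}
where $\phi_N$ is a symmetric polynomial in the $X_i$. Indeed $\Delta_N$ satisfies the same equations, so the ratio is $W$-invariant, and it has no poles because $\Delta_N(z)$ and $\Delta_N(1/z)$ are coprime.

It follows that $\psi_{\cl\cdots\cl}$ has a maximal monomial with exponents $\lambda_{N-1}>\dots>\lambda_0>0$. By (P1), formula \eqref{gamma} gives a weight for these exponents too, so \eqref{xd}, \eqref{lambda} and \eqref{AB} apply to them. Hence $0<A<B$ and $A+B=2n$. This means $\lambda_{N-1}=n(N-1)+j$ with $0<j<n$, where $j=A$ for $N$ odd and $j=B-n$ for $N$ even. Then \eqref{xd} is condition (a).

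\section{Construction of the solutions}\label{construction}

We assume $t\notin\sZ$. To obtain a solution with values in $V_N(x)$ we need a nonzero $E\in P$ satisfying \eqref{induced}.

\subsection{The family $t^3s^r=1$}

Assume the conditions of (A). Define $\lambda_k$ and $\gamma_k$ for all $k\in\mathbb Z$ by \eqref{lambda} and \eqref{gamma}. Then $\lambda$ is strictly increasing, and
\[
\gamma_k=t\gamma_{k+2},\qquad \gamma_{-1-k}=1/\gamma_k .
\]
A power $s^l$ lies in $t^{\mathbb Z}$ only if $r$ divides $l$. Since $0<A<m<B<r$, the $\gamma_k$ are therefore distinct, and they differ from $\alpha$ and from $\alpha/k_R=\alpha ts^m$. Put $x_N=q^{N-1}\gamma_{N-1}$. Then $\Sigma_N(x_N)$ consists of the $\gamma_k$ with $-N\le k<N$, and Lemma~\ref{irred} applies for every $N\geq1$. The two constant words have the weights
\[
\mathbf y=(\gamma_{N-1},\gamma_{N-3},\dots,\gamma_{1-N}),\qquad
\mathbf y'=(\gamma_{N-2},\gamma_{N-4},\dots,\gamma_{-N}).
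\]
We have $\mathbf y=y(\eta)$, where $\eta=(\lambda_{N-1},\lambda_{N-3},\dots,-\lambda_{N-4},-\lambda_{N-2})$ is strictly decreasing.

The next lemma shows that there is a single obstruction, whatever the size. Its proof adapts the descent argument of Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}.

\begin{lemma}\label{descent}
Each of $\mathbf y,\mathbf y'$ equals $y(\nu)$ for exactly one $\nu$. If $y(\nu)=s_i\mathbf y$ with $0<i<N$ and $\nu\ne s_i\eta$, then
\[
i=\lceil N/2\rceil,\qquad \nu^+=(\lambda_{N-1},\dots,\lambda_2,A,A),
\]
and $\nu_1=\lambda_{N-1}$ when $N\ge3$.
\end{lemma}

\begin{proof}
Let $y(\nu)$ be one of these weights and let $\nu^+=(\mu_{N-1},\dots,\mu_0)$. By \eqref{spectrum}, $s^{\mu_k}t^k\alpha=\gamma_{\sigma(k)}$, where $\sigma$ takes exactly one value in each pair $\{j,-1-j\}$, $0\le j<N$. Therefore
\[
\sigma(k)\equiv k\pmod 3,\qquad \mu_k=\lambda_{\sigma(k)}-r(\sigma(k)-k)/3 .
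\]
If $\sigma(0)=-3l<0$, then $\mu_0\le\lambda_{-1-2l}+lr=B-r<0$. So $\sigma(0)\ge0$.

Suppose that $\sigma$ has a descent at $k$, say $\sigma(k)=j$ and $\sigma(k+1)=j+1-3l$ with $l\ge1$. Then
\[
0\le\mu_{k+1}-\mu_k=\lambda_{j+1-3l}-\lambda_{j-2l},
\]
which forces $l=1$ and $\mu_{k+1}=\mu_k$. By (P2), $\gamma_{j-2}$ precedes $\gamma_j$ in the double of $y(\nu)$.

This never happens for $\mathbf y$ or $\mathbf y'$. With no descent $\sigma$ is the identity, so $\nu^+=\eta^+$. The map $\nu\mapsto y(\nu)$ is a $W$-equivariant bijection from $W\eta$ to $W\mathbf y$, and the first assertion follows.

In the double of $s_i\mathbf y$ it happens for just two pairs of indices, which are exchanged by $j\mapsto-1-j$. So if $\nu\ne s_i\eta$, then $\sigma$ has exactly one descent, and $j\ge0$. There are three cases.
\begin{itemize}
\item If $j\ge2$, then $\sigma$ permutes $\{0,\dots,N-1\}$. At least $k+1$ of its values are below $j$ and at most $k$ are below $j-2$. So $j\in\{k+1,k+2\}$, contrary to $j\equiv k\pmod3$.
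\item If $j=1$, then $k=1$, $\sigma(0)=0$ and $\sigma(2)=-1$, which is impossible.
\item If $j=0$, then $k=0$ and $\sigma=(0,-2,2,3,\dots,N-1)$.
\end{itemize}
The last case gives the stated $\nu^+$ and $\nu_1$. In it $s_i$ exchanges $\gamma_0,\gamma_{-2}$ or $\gamma_1,\gamma_{-1}$, so $i=\lceil N/2\rceil$.
\end{proof}

The obstruction will be removed at size two. We use an ideal of a kind considered by Kasatani \cite{K}, and prove what we need about it.

\begin{lemma}\label{ideal}
For $N=2$ there is a submodule $I\subset P$ with $I+P_m=P$ and $I\cap P_{m-1}=0$.
\end{lemma}

\begin{proof}
For $0\le k,j<2m$ define the node $(k,j)$ to be the point $(p'_k,p_j)$ if $j\le2\lfloor k/2\rfloor$, and the point $(p_k,p'_j)$ otherwise. Let $I$ be the ideal of all nodes.

The reflection $s_0$ permutes the nodes. The reflection $s_1$ sends $(k,j)$ to $(j,k)$, except when $j=k$, where $z_2=tz_1$. The reflection $s_2$ sends a node to a node, except when $z_2=p_0=1/a$ or $z_2=p'_{2m-1}=1/b$. The $g_i$ are finite at the nodes and vanish in these exceptional cases. So $I$ is a submodule.

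A polynomial of degree less than $2m$ in each variable which vanishes at the nodes is zero. Indeed, the nodes with $j=0$ lie on the line $z_2=p_0$. The remaining ones with $k=0,1$ lie on $z_1=p_0,p_1$, the remaining ones with $j=1,2$ lie on $z_2=p_1,p_2$, and so on. Each line in turn carries more nodes, off the earlier lines, than the degree of the current quotient along it, so we can divide by its equation. As there are $4m^2$ nodes, the monomials with exponents in $[-m,m-1]^2$ span a complement of $I$.
\end{proof}

\begin{proposition}\label{exist}
For every $N\ge1$ there is an embedding $U_N(x_N)\to P$, unique up to a scalar. Its image has degree $\lambda_{N-1}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{descent} and triangularity, $P$ contains a vector $E$ of weight $\mathbf y$, unique up to a scalar, with leading monomial $z^\eta$. We must show that $h_i=(\hat T_i+1)E$ vanishes for $0<i<N$. For $N=1$ there is nothing to prove.

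Suppose $h_i\ne0$. It has weight $s_i\mathbf y$ and is symmetric in $z_i,z_{i+1}$. Since $s_i\eta\prec\eta$, the monomial $z^{s_i\eta}$ cannot be maximal in $h_i$. By (P1), $i=\lceil N/2\rceil$ and every maximal monomial of $h_i$ is the exceptional one of Lemma~\ref{descent}.

Let $N=2$. Then $h_1\in P_A\subset P_{m-1}$. As $B>m$, the weight $\mathbf y$ does not occur in $P_m$, and so it does not occur in $P/I$. Hence $E\in I$, and $h_1\in I\cap P_{m-1}=0$.

Let $N\ge3$, and apply Lemma~\ref{top} with $d=\lambda_{N-1}$. We have $i\ge2$ and $\lc h_i\neq0$. But $\lc E$ has the weight $\mathbf y'$ of size $N-1$, which occurs only once in the polynomial representation. By induction $\lc E$ lies in the image of $U_{N-1}(x_{N-1})$. Lemma~\ref{irred} then gives $\lc h_i=(\hat T_{i-1}+1)\lc E=0$, a contradiction.
\end{proof}

With Lemma~\ref{irred}, this proves existence and uniqueness in case (A). Case (a) follows by Lemma~\ref{link}, taking $m=m'=n$, $r=2n$ and $A,B$ as in Section~\ref{trivial}.

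\subsection{The family $t^2s^r=1$}

These solutions appear in \cite{Sh}, and factorized ones in \cite{K}. We include a proof, because we need them at all boundary weights and, for link patterns, in a reducible case.

Let $j=d-(N-1)r>0$ and $\lambda_k=j+kr$. Define $\gamma_k$ by \eqref{gamma}, so that $\gamma_k=t\gamma_{k+1}$, and put $\mathbf y=(\gamma_{N-1},\dots,\gamma_0)$. Suppose first that $\alpha$ and $k_R$ are generic, and repeat the proof of Lemma~\ref{descent}. Now $\sigma$ is a permutation, $\sigma(k)\equiv k\pmod2$, and $\mu_k=j+r(\sigma(k)+k)/2$. A descent requires $\sigma(k+1)=\sigma(k)-1$ and $\mu_{k+1}=\mu_k$. By (P2) there is none for $\mathbf y$ and at most one for $s_i\mathbf y$. A single descent would give $\sigma(k)=k+1$, which has the wrong parity. So $E$ exists and all the $h_i$ vanish. Lemma~\ref{irred} gives both signs in \eqref{xd}.

The existence of a solution of degree at most $d$ is a closed condition on the parameters, so (B) is sufficient for all $\alpha,k_R$. For $k_L=k_R=q$, the list $\Sigma_N(x)$ consists of the $(qs^jt^{-k})^{\pm1}$ with $0\le k<N$. A positive power of $s$ equals $q^i$ only if $i\le-4$. So Lemmas~\ref{irred} and~\ref{link} apply, and (b) is sufficient when $j>0$.

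There remains $j=0$, that is $x=q^{-K}$ with $K=N-2$. The module $U_K(x)$ maps onto the character which kills all the generators $e_i,f_L,f_R$. Its other $2^K-1$ weights are distinct and connected by invertible intertwiners. So $\sH_K$ has length two and has this character as a factor. It is not a quotient of $\sH_K$, since every pattern lies in the image of a generator. Hence some nonzero $v\in\sH_K$ is killed by all generators. The concatenation $\cl\,v\,\op\in\sH_N$ is then killed by the $e_i$ and fixed by $f_L$ and $f_R$. The product
\[
D=\prod_{i<l}\ \prod_{k=0}^{r-1}\bigl(X_l-X(ts^kz_i)\bigr)
\]
is invariant under $s_0$ and $s_N$. Moreover $D/(tz_i-z_{i+1})$ is symmetric in $z_i,z_{i+1}$, because $\prod_{k=1}^{r-1}(-ts^k)=1$; for even $r$ this uses $ts^{r/2}=-1$. Thus $D\cdot\cl\,v\,\op$ is a solution.

This completes the proof of Theorem~\ref{general}, and of Theorem~\ref{main} when $s$ is not a root of unity.

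\section{The solution at $s=q^{-3/2}$: a Pfaffian}\label{pfsection}

We take $n=2$, $j=1$ and write $u=q^{1/2}$, with $u$ not a root of unity. Then
\[
s=u^{-3},\qquad t=u^4,\qquad \tau_c=\frac1{u+2+u^{-1}},\qquad \lambda_k=2k+1 .
\]
Put $\Gamma=X(u^{-4}\zeta_L)+X(u^{-5}\zeta_L)$ and
\[
Q_{ij}=X_i^2+X_j^2-(u+u^{-1})X_iX_j+(u-u^{-1})^2=\bigl(X_j-X(uz_i)\bigr)\bigl(X_j-X(z_i/u)\bigr).
\]

\begin{theorem}\label{pfaffian}
For every $N\ge1$ there is a solution $\Psi_N$ with values in $\sH_N$, unique up to a scalar, and its degree is $2N-1$. It can be normalized by $\psi_{\cl\cdots\cl}=\Delta_N\phi_N$ with
\begin{equation}\label{Pf}
\phi_N=\prod_{i<j}\frac{Q_{ij}}{X_i-X_j}\ \Pf\left[\frac{(X_i-X_j)(X_i+X_j-\Gamma)}{Q_{ij}}\right]_{1\le i,j\le N},
\end{equation}
where for odd $N$ the matrix is extended antisymmetrically by a last column of ones.
\end{theorem}

Since $\sH_N$ is irreducible, the operators $\hat T_i$ produce all other components from this one. Pfaffians of this shape occur in the enumeration of alternating sign matrices \cite{Ku,O}.

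\begin{proof}
The first sentence is Proposition~\ref{exist}. Let $\cM_N$ be the span of the components of $\Psi_N$. The map $\lc$ kills the weight vectors whose word begins with $-$, so $\dim\lc\cM_N\le2^{N-1}$. As $\lc E$ generates $\cM_{N-1}$, we get $\lc\cM_N=\cM_{N-1}$.

Every pattern other than $\cl\cdots\cl$ lies in the image of some $e_i$ or of $f_R$. So $\psi_{\cl\cdots\cl}$ spans the subspace of $\cM_N$ on which $\hat T_1,\dots,\hat T_N$ act by $-1$. It generates $\cM_N$, hence has degree $2N-1$, and $\lc\psi_{\cl\cdots\cl}\ne0$ by \eqref{lc}. We can therefore normalize so that $\phi_0=1$ and
\begin{equation}\label{monic}
\phi_N=X_1^{N-1}\phi_{N-1}(X_2,\dots,X_N)+\text{lower powers of }X_1 .
\end{equation}

We need two kinds of zeros of $\phi_N$. By \eqref{wheel}, $\Psi_N$ vanishes at $(z,tz,u^2z,\dots)$. A circuit of the second variable moves this zero to $(z,uz,u^2z,\dots)$. By the mirror image of \eqref{seed}, $\Psi_N$ vanishes at $(a',ta',\dots)$. Moving the second variable around both boundaries, which is allowed because $ta'b'=u^3\ne1$, gives a zero at $(ua',a',\dots)$. The factor $\Delta_N$ vanishes on neither of the resulting loci, so $\phi_N$ vanishes on both.

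Now set $z_1=z$ and $z_2=uz$. By the first kind of zero and symmetry,
\begin{equation}\label{recphi}
\phi_N=\rho\,\prod_{j\ge3}\bigl(X_j-X(u^2z)\bigr)\bigl(X_j-X(z/u)\bigr).
\end{equation}
By \eqref{monic}, the part of $\phi_N$ of highest total degree in $X_1,X_2$ is $(X_1+X_2)(X_1X_2)^{N-2}\phi_{N-2}$. Also $\rho$ is invariant under $z\mapsto1/(uz)$. So $\rho-(X_1+X_2)\phi_{N-2}$ does not depend on $z$. The zero at $z=a'$ then gives
\[
\rho=(X_1+X_2-\Gamma)\,\phi_{N-2}(X_3,\dots,X_N).
\]

The right side of \eqref{Pf} is a symmetric polynomial of degree at most $N-1$ in each $X_i$. On $Q_{12}=0$ only the terms pairing $1$ with $2$ survive, and they give the same recursion. The recursion prescribes $2(N-1)\ge N$ values in $X_1$, so \eqref{Pf} follows by induction from $\phi_0=\phi_1=1$.
\end{proof}

\section{The solution at $q^{1/2}=e^{-2\pi i/3}$: degree and sum rule}\label{combinatorial}

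At $u=e^{-2\pi i/3}$ we have $s=1$, $t=u$ and $\tau=\tau_c=1$. We take the branch $\sqrt{\tau_c}=1$. The ground state of the inhomogeneous $O(1)$ model with open boundaries then solves \eqref{qKZ} \cite{C,GPS}.

Put $X_0=X(\zeta_L)$ and $X_{N+1}=X(\zeta_R)$. Then $\Gamma=-X_0$, and $\Delta_N$ is the product of the $X_j-X(uz_i)$ over $1\le i<j\le N+1$. Let $\chi_n$ be the character of $Sp(2n)$ with highest weight $(\lfloor(n-i)/2\rfloor)_{1\le i\le n}$. It has degree $\lfloor(n-1)/2\rfloor$ and satisfies \cite[\S4.2]{ZJ}
\begin{equation}\label{chi}
\chi_n(z,uz,z_3,\dots,z_n)=\chi_{n-2}(z_3,\dots,z_n)\prod_{j=3}^n\bigl(X_j-X(u^2z)\bigr).
\end{equation}

\begin{theorem}\label{sumrule}
The vector $\Psi_N$ of Theorem~\ref{pfaffian} is regular at $u=e^{-2\pi i/3}$, and there it is proportional to the ground state. Its components are coprime Laurent polynomials in $\zeta_L,z_1,\dots,z_N,\zeta_R$, its degree in the $z_i$ is $2N-1$, and
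\begin{align}
\psi_{\cl\cdots\cl}&=\Delta_N\,\chi_N(z)\,\chi_{N+1}(\zeta_L,z),\label{extremal}\\
\sum_\pi\psi_\pi&=\chi_N(z)\,\chi_{N+1}(\zeta_L,z)\,\chi_{N+1}(z,\zeta_R)\,\chi_{N+2}(\zeta_L,z,\zeta_R).\label{sum}
\end{align}
\end{theorem}

\begin{proof}
\emph{Uniqueness.} Consider any solution at this point. By \eqref{gamma}, $(t^{N-1}\alpha,\dots,\alpha)$ is a weight of the span of its components. This weight occurs only once in $\sH_N^*$, since its word must alternate and $x\ne1/x$. Its eigenvector is $\sum_\pi\langle\pi|$. So the sum of the components is nonzero, and it is $W$-invariant. If $\Psi,\Psi'$ are solutions with sums $Z,Z'$, then $Z'\Psi-Z\Psi'$ satisfies \eqref{qKZ} and has sum zero. Hence all solutions are proportional.

The element $e_1e_3\cdots e_{N-1}$, or $f_Le_2e_4\cdots e_{N-1}$ for odd $N$, maps every pattern to \eqref{arcs}. As the sum is nonzero, the argument of Section~\ref{trivial} shows that $\psi_{\cl\cdots\cl}\ne0$ for every solution.

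\emph{Regularity.} The components of $\Psi_N$ are obtained from \eqref{Delta} and \eqref{Pf} by the operators $\hat T_i$. So they are Laurent polynomials in $\zeta_L,z,\zeta_R$, with coefficients rational in $u^{1/2}$. If there were a pole, its leading coefficient would be a solution with $\psi_{\cl\cdots\cl}=0$. Hence $\Psi_N$ is regular, of degree at most $2N-1$. Comparing \eqref{recphi} with \eqref{chi} gives \eqref{extremal}, which has degree $2N-1$.

\emph{Bulk recursion.} Set $z_1=z$, $z_2=uz$ and $\xi=X(u^2z)$. Then $\Psi_N=\op\cl\,\Phi$ for some $\Phi$ with values in $\sH_{N-2}$. The scalar in \eqref{transport} is now $1$, so $\Phi$ satisfies all the equations of size $N-2$ and is a multiple of $\Psi_{N-2}$. The factor is read from the left boundary equation
\[
(1-q)\,\psi_{\op\cl\cl\cdots\cl}=g_0\,(s_0-1)\psi_{\cl\cdots\cl}.
\]
Here $\psi_{\cl\cdots\cl}=0$, $g_0=u(\xi-X_0)/(z-z^{-1})$ and
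\[
s_0\Delta_N=(u-u^2)(z-z^{-1})\,\Delta_{N-2}\prod_{j=3}^{N+1}(X_j-\xi)^2 .
\]
With \eqref{recphi} we obtain
\begin{equation}\label{rec1}
\Psi_N\big|_{z_2=uz_1}=(X_0-\xi)^2(X_{N+1}-\xi)^2\prod_{j=3}^N(X_j-\xi)^4\ \cdot\op\cl\,\Psi_{N-2}.
\end{equation}

\emph{Boundary recursion.} Set $z_1=a'=u\zeta_L$ and $\xi=X(uz_1)$. Then $\Psi_N=\cl\,\Phi$. Write $v(w)=\Psi_N(a',w,\dots)$. We pass from $v(w)$ to $v(1/w)=f_Lv(1/w)$ by $f_LS_1S_0S_1$. In each $S_i$ the coefficients of the identity and of $e_1$ or $f_L$ add up to $1$. Since $f_Lv=v$, every term containing $e_1$ reduces to $f_Le_1v$. So $v(1/w)=\beta v(w)+(1-\beta)f_Le_1v(w)$, where by \eqref{R}
\[
\beta=\frac{uw-a'}{ua'-w}\cdot\frac{ua'w-1}{u-a'w}.
\]
Now $f_Le_1$ acts on $\Phi$ as $f_L$, and $\beta$ is the coefficient of the identity in $S_0$ with $\zeta_L$ replaced by $a'=z_1$. So $\Phi$ is a multiple of $\Psi_{N-1}$ with left parameter $z_1$. By \eqref{extremal} and \eqref{chi},
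\begin{equation}\label{rec2}
\Psi_N\big|_{z_1=u\zeta_L}=(X_{N+1}-\xi)\prod_{j=2}^N(X_j-\xi)^2\ \cdot\cl\,\Psi_{N-1}(z_1;z_2,\dots,z_N;\zeta_R).
\end{equation}

\emph{Sum rule.} Both sides of \eqref{sum} are $W$-invariant and invariant under $\zeta_L\mapsto1/\zeta_L$. By \eqref{chi}, the right side obeys the recursions obtained by summing \eqref{rec1} and \eqref{rec2}. By induction from $\Psi_0=1$, the two sides agree when $X_1=X(u^{\pm1}z_j)$ with $j\ge2$, and when $X_1=X(u^{\pm1}\zeta_L)$. These $2N$ values determine a polynomial of degree $2N-1$.

\emph{Coprimality.} An irreducible common factor $G$ divides \eqref{sum}. By \eqref{chi}, $G$ is then not a factor of $\Delta_N$ or of its mirror image. By uniqueness and the mirror symmetry of \eqref{sum}, $\psi_{\op\cdots\op}$ is the mirror image of \eqref{extremal}. So $G$ divides $\chi_N(z)\chi_{N+1}(z,\zeta_R)$, and we may take it independent of $\zeta_L$. It then divides the right side of \eqref{rec2}. The prefactor there consists of factors of $\Delta_N$, and the components of $\Psi_{N-1}$ are coprime by induction. This is a contradiction.
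\end{proof}

\section{Conclusions and perspectives}

For $N\ge3$ and $s$ not a root of unity, the two-boundary qKZ equations have polynomial solutions only when $q^2$ has order two or three in $\bC^*/\sZ$. In order three both boundary weights are quantized, and the existence problem at any size reduces to size two. For the equations of \cite{C} this leads to a complete list of the admissible parameters.

For general boundary weights we have not decided the resonant cases. By Section~\ref{necessary} the only candidates are the cases of equality in \eqref{weak}, and $d=(N-1)r$ in (B). It would also be interesting to find closed formulae for the remaining components, and a combinatorial meaning for \eqref{sum}.

\appendix
\section{Shifts that are roots of unity}

We prove the last sentence of Theorem~\ref{main}. Let $s$ have finite order $\ell$.

\emph{Necessity.} By \eqref{xd}, $x^{\pm1}\in q^{3N-2}\sZ$. If $q^4\in\sZ$ this gives (b), and if $q^3\in\sZ$ it gives (a). Suppose that neither holds. Then none of $t^2$, $k_R$, $tk_R$ lies in $\sZ$. Let $\Psi_2$ be the solution attached to $\cM_2$.

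The order of $\Psi_2$ along $z_2=p_k$ cannot decrease with $k$, and $p_{2\ell}=p_0$, so it is constant. In particular it is the same along $z_2=1/a$ and $z_2=a$. As $S_2$ has a pole at $1/a$, the leading coefficient $\Phi(w)$ of $\Psi_2(w,z_2)$ at $z_2=1/a$ satisfies $T_2\Phi=t_2\Phi$.

The steps $p'_k\to p'_{k+1}$ of Section~\ref{boundary} apply to $\Phi$ and are all regular. So the order of $\Phi$ at $p'_k$ is constant too. The step from $p'_{2\ell-1}=ta$ to $p'_0$ ends with the matrix $S_1(1/a,1/(ta))=e_1/\tau$. Hence the leading coefficient $v\neq0$ of $\Phi$ at $p'_0$ also satisfies $T_1v=tv$. This contradicts \eqref{seed}.

\emph{Sufficiency.} In case (b), replacing $r$ by $r+\ell$ if necessary, we may assume that $r$ is odd or that $ts^{r/2}=-1$. In case (a) we may assume $t\notin\sZ$, since otherwise $q\in\sZ$ and (b) holds. Now move $(q,s)$ slightly along the curve $q^4s^r=1$ or $q^3s^n=1$, keeping $j$ fixed. At the nearby points where $s$ is not a root of unity we have $t\notin\sZ$, so there are solutions of a fixed degree. Their existence is a closed condition, and it persists at the given point.

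\end{document}
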